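\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\Nb}{\mathbf{N}}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Subgraph Counts via the Mecke Formula]{Concentration from the Mecke Formula:\\ A Short Proof for Subgraph Counts\\ in Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the concentration inequalities of Bachmann and Reitzner for subgraph counts in random geometric graphs over Poisson point processes. It covers both tails, around the expectation and around the median, and it allows the intensity measure to be infinite. The constants obtained are smaller than the original ones.

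The only result on Poisson processes that is used is the Mecke formula. The key observation is that the $k$-th root of the number of copies of a connected graph on $k$ vertices grows by at most a constant when a point is added. This leads to a one-step recursion for the tail probabilities.
\end{abstract}

\keywords{Random Geometric Graphs, Subgraph Counts, Concentration Inequalities, Poisson U-Statistics, Mecke Formula, Size Bias.}
\subjclass[2020]{Primary 60D05; Secondary 05C80, 60E15, 60G55}
\maketitle

\section{Introduction}

A random geometric graph has a random subset of $\R^d$ as its vertex set, and its edges are the pairs of vertices at distance at most $\rho$. The model goes back to Gilbert \cite{G}, and the standard reference is the book of Penrose \cite{P}. Among its basic statistics are the \emph{subgraph counts}, that is, the numbers of (not necessarily induced) copies of a fixed connected graph $H$.
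\smallskip

For vertex sets given by a Poisson point process, Bachmann and Reitzner \cite[Theorem 1.1]{BR} proved the following tail estimates. The aim of this note is to give a short and elementary proof of their theorem.

\begin{thm}\label{main}
Let $H$ be a connected graph with $k\geq 2$ vertices, and let $N$ be the number of copies of $H$ in the random geometric graph over a Poisson point process in $\R^d$ whose intensity measure has no atoms. Suppose that $N$ is almost surely finite. Then $N$ has finite moments of every order, and its expectation $\E N$, variance $\V N$ and smallest median $\M N$ satisfy, for every $r\geq 0$,
\begin{align*}
\P(N\geq \E N + r) &\leq \exp\left(-\frac{((\E N + r)^{1/(2k)}-(\E N)^{1/(2k)})^2}{2k^2c}\right),\\
\P(N\leq \E N - r) &\leq \exp\left(-\frac{r^2}{2k\V N}\right),\\
\P(N> \M N+r) &\leq 2 \exp\left(-\frac{r^2}{4k^2c\,(\M N+r)^{2-1/k}}\right),\\
\P(N< \M N-r) &\leq 2 \exp\left(-\frac{r^2}{4k^2c\,(\M N)^{2-1/k}}\right).
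\end{align*}
The constant $c>0$ is determined by $H$ and $d$.
\end{thm}

We prove this in the generality of \cite{BR}. Thus the intensity measure may be infinite, the ball of radius $\rho$ may be replaced by a symmetric set lying between two balls, and $N$ may be replaced by a more general local U-statistic. For such a set the constant also involves the ratio of the two radii, as it does in \cite{BR}. Our value of $c$ is smaller than the explicit one given there. Moreover, the factor $k$ in the second inequality is removed, and the exponent in the first one is improved by a logarithmic factor for large $r$.
\smallskip

The original proof has three parts. The bounds around the expectation are taken from Bachmann and Peccati \cite{BP}, whose work rests on Wu's modified logarithmic Sobolev inequality \cite{W}. The bounds around the median come from Reitzner's convex distance inequality \cite{R}, by a refinement of the method of \cite{RST, LR} and an approximation with finite intensity measures. Both parts require a bound on the sum over all vertices of the squared number of copies through that vertex, and this is derived from a rearrangement inequality.
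\smallskip

None of these tools is needed here. By the Mecke formula, weighting the process by $N$ amounts to adding $k$ points to it. A new point can create many copies of $H$, but only if it has many points nearby, and these points then already form many copies among themselves. In quantitative terms, one point raises $N^{1/k}$ by at most a constant. The two facts together give a recursion for the tails of $N^{1/k}$, from which the existence of moments and the first, third and fourth inequality follow. The second inequality is obtained by applying the Mecke formula to the Laplace transform of $N$.
\smallskip

Several ideas in this argument are borrowed. Concentration through bounded size bias couplings is due to Ghosh and Goldstein \cite{GG}, and the tail recursion and its iteration are those of Arratia and Baxendale \cite[Lemma 2.1 and Theorem 1.1]{AB}. Their hypothesis is that size biasing increases a random variable by a bounded amount. The increase caused by adding points to the process is unbounded for $N$, and our contribution is to notice that it is bounded for $N^{1/k}$ and that this suffices. The geometric fact behind it, that the points in a small cube span a complete graph, is also the starting point in \cite{BR}. The proof of the second inequality adapts Janson's proof of his lower tail bound \cite{J}, with the Mecke formula in place of the correlation inequality. Passing to the median through a product of two tail probabilities is a familiar device from Talagrand's work \cite{T}.
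\smallskip

Other approaches have appeared since \cite{BR}. Gozlan, Herry and Peccati \cite{GHP} extended the median bounds to convex functionals by means of transport inequalities. Adamczak, Polaczyk and Strzelecki \cite{APS} derived upper tail bounds for non-negative U-statistics from Beckner-type inequalities. Bonnet and Gusakova \cite{BG} estimated the centred moments of Poisson U-statistics through sums over partitions. They obtained tail exponents of order $r^{1/k}\log r$, with constants that depend on the intensity measure, and showed that this order is optimal. Adamczak and Kutek \cite{AK} treated subgraph counts through inequalities for multiple Poisson integrals. These works apply to wider classes of functionals than the present one.
\smallskip

Section 2 fixes the notation and recalls the Mecke formula. Section 3 states the results for U-statistics, and Section 4 deduces Theorem \ref{main} from them and compares the constants with those of \cite{BR}. Section 5 contains the proofs of the results of Section 3.

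\section{Framework}

Let $\Nb$ be the space of locally finite subsets of $\R^d$ with its usual $\sigma$-algebra. As in \cite{BR}, $\eta$ always denotes a Poisson point process on $\R^d$ whose intensity measure $\mu$ is non-zero, locally finite and without atoms. For $\xi\in\Nb$ we write $\xi^j_{\neq}$ for the set of $j$-tuples of distinct points of $\xi$, and for $\xb=(x_1,\ldots,x_j)$ we put $\xi\cup\xb=\xi\cup\{x_1,\ldots,x_j\}$. The closed ball with centre $x$ and radius $\rho$ is $B(x,\rho)$.

In this note a \emph{U-statistic of order $k$} is a map $F:\Nb\to[0,\infty]$ of the form
\[
F(\xi)=\sum_{\xb\in\xi^k_{\neq}}f(\xb),
\]
where the \emph{kernel} $f:(\R^d)^k\to[0,\infty)$ is symmetric and measurable. Since kernels are non-negative, adding points never decreases $F$. The random variable $F(\eta)$ is also denoted by $F$.

The only result on Poisson processes that we quote is the multivariate Mecke formula, see \cite[Theorem 4.4]{LP} or \cite[Corollary 3.2.3]{SW}. We use it in the following form. For every U-statistic $F$ of order $k\geq 1$ with kernel $f$ and every measurable $\varphi:\Nb\to[0,\infty]$,
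\begin{equation}\label{mecke}
\E[F(\eta)\varphi(\eta)]=\int f(\xb)\,\E\varphi(\eta\cup\xb)\,d\mu^k(\xb).
\end{equation}
No integrability is required. The choice $\varphi=1$ gives $\E F=\int f\,d\mu^k$.

From now on $k\geq 2$. The following conditions were introduced in \cite{BR}. They involve constants $\rho_F>0$, $\Theta_F\geq 1$ and $M_F\geq m_F>0$.
\begin{itemize}
\item[(K1)] If $\diam(\xb)\leq\rho_F$, then $f(\xb)>0$.
\item[(K2)] If $\diam(\xb)>\Theta_F\rho_F$, then $f(\xb)=0$.
\item[(K3)] All non-zero values of $f$ lie in $[m_F,M_F]$.
\end{itemize}
Some ball of diameter $\rho_F$ has positive measure, so (K1) implies $\E F>0$.

A \emph{median} of $F$ is a number $\mm$ with $\P(F\leq\mm)\geq 1/2$ and $\P(F\geq\mm)\geq 1/2$. In the tail bounds, a fraction with denominator zero is read as $0$ if $r=0$ and as $\infty$ otherwise.

\section{General Results}

All the geometry that we need is contained in the first statement, which is deterministic.

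\begin{thm}\label{rootThm}
Let $F$ be a U-statistic of order $k$ with the properties (K1) to (K3), and put
\begin{equation}\label{bDef}
q=\lceil 2\Theta_F\sqrt d\,\rceil^d,\qquad b=m_F^{1/k}\left(\frac{M_F}{m_F}\,q^{k-1}+k-1\right).
\end{equation}
Then
\begin{equation}\label{root}
F(\xi\cup\{x\})^{1/k}\leq F(\xi)^{1/k}+b\qquad\text{for all }\xi\in\Nb\text{ and }x\in\R^d.
\end{equation}
\end{thm}

Condition \eqref{root} alone forces $F^{1/k}/b$ to have tails of Poisson type.

\begin{thm}\label{tailThm}
Let $F$ be an almost surely finite U-statistic of order $k$ with $\E F>0$, and suppose that \eqref{root} holds for some $b>0$. Then $F$ has finite moments of every order. Moreover, with
\[
X=\frac{F^{1/k}}{b},\qquad \nu=\frac{(\E F)^{1/k}}{b},\qquad h(t)=\int_\nu^t\log\frac s\nu\,ds=t\log\frac t\nu-t+\nu,
\]
one has
\begin{align}
\P(X\geq t)&\leq e^{-h(t)}\leq e^{-(\sqrt t-\sqrt\nu)^2}&&\text{for }t\geq\nu,\label{up}\\
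\P(X\leq t-k)&\leq e^{-h(t)}\leq e^{-(\sqrt t-\sqrt\nu)^2}&&\text{for }0<t\leq\nu.\label{low}
\end{align}
\end{thm}

Multiplying the two estimates eliminates the expectation. This is how we reach the median.

\begin{cor}\label{prodCor}
Under the assumptions of Theorem \ref{tailThm}, for $0\leq u<v$,
\[
\P(F\leq u)\,\P(F\geq v)\leq\exp\left(-\frac{(v^{1/(2k)}-u^{1/(2k)})^2}{4kb}\right).
\]
\end{cor}

The lower tail bound in terms of the variance needs no geometric assumption. It is the analogue of Janson's inequality \cite{J} for Poisson processes.

\begin{thm}\label{varThm}
Let $F$ be a square-integrable U-statistic of order $k$ with $\E F>0$. Then $\V F>0$, and for every $r\geq 0$,
\[
\P(F\leq\E F-r)\leq\exp\left(-\frac{r^2}{2\V F}\right).
\]
\end{thm}

Together, these statements give the following sharpening of \cite[Corollary 3.4]{BR} for $k\geq 2$.

\begin{cor}\label{allCor}
Let $F$ be an almost surely finite U-statistic of order $k$ with the properties (K1) to (K3). Define $b$ by \eqref{bDef}, put $c=4kb$, and let $\mm$ be any median of $F$. Then $F$ has finite moments of every order, and for every $r\geq 0$,
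\begin{align*}
\P(F\geq \E F + r) &\leq \exp\left(-\frac{((\E F + r)^{1/(2k)}-(\E F)^{1/(2k)})^2}{b}\right),\\
\P(F\leq \E F - r) &\leq \exp\left(-\frac{r^2}{2\V F}\right),\\
\P(F\geq \mm+r) &\leq 2 \exp\left(-\frac{r^2}{4k^2c\,(\mm+r)^{2-1/k}}\right),\\
\P(F\leq \mm-r) &\leq 2 \exp\left(-\frac{r^2}{4k^2c\,\mm^{2-1/k}}\right).
\end{align*}
\end{cor}

If one keeps the function $h$ in \eqref{up}, the upper tail exponent is asymptotically equivalent to $r^{1/k}\log r/(kb)$ as $r\to\infty$. This is the optimal order found in \cite{BG}, here with a leading constant that does not involve $\mu$.

\section{Subgraph Counts in Random Geometric Graphs}

We work with the model of \cite[Section 4]{BR}. Fix $\rho>0$, $\theta\geq 1$ and a Borel set $S=-S$ with $B(0,\rho)\subseteq S\subseteq B(0,\theta\rho)$. The graph $\mathfrak G_S(\xi)$ has vertex set $\xi$, and distinct points $x,y$ are adjacent if $x-y\in S$. Gilbert's model is the case $\theta=1$. For a connected graph $H$ with $k$ vertices, the number $N$ of subgraphs of $\mathfrak G_S(\eta)$ isomorphic to $H$ is the U-statistic with kernel
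\[
f_H(\xb)=\frac1{k!}\,\bigl|\{\text{subgraphs of }\mathfrak G_S(\{x_1,\ldots,x_k\})\text{ isomorphic to }H\}\bigr|.
\]

\subsection{Concentration Inequalities for Subgraph Counts}

Let $a_H\geq 1$ be the number of copies of $H$ in the complete graph on $k$ vertices, and let $\diam(H)$ be the graph diameter of $H$. Any $k$ points of diameter at most $\rho$ span a complete graph. Any two vertices of a copy of $H$ are at Euclidean distance at most $\diam(H)\theta\rho$. Finally, $k!f_H$ takes its values in $\{0,1,\ldots,a_H\}$. So (K1) to (K3) hold with
\[
\rho_N=\rho,\qquad\Theta_N=\diam(H)\theta,\qquad m_N=\frac1{k!},\qquad M_N=\frac{a_H}{k!}.
\]
Since $b\leq 2k^2c$ and $\V N\leq k\V N$, Corollary \ref{allCor} with $\mm=\M N$ proves Theorem \ref{main}, with
\[
c=\frac{4k}{(k!)^{1/k}}\left(a_H\bigl\lceil 2\diam(H)\theta\sqrt d\,\bigr\rceil^{d(k-1)}+k-1\right).
\]

\subsection{Comparison of the Constants}

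Theorem \ref{main} asserts only that a suitable constant exists, but an explicit one is given in \cite[Theorem 3.3 and Section 4.1]{BR}. For a U-statistic $F$ with the properties (K1) to (K3), it can be written as
\[
c_d=m_F^{1/k}\kappa^2\left(\frac{k^k}{k!}\right)^{2-1/k},\qquad\text{where}\quad\kappa=\frac{M_F}{m_F}\bigl(2\lceil\Theta_F\sqrt d\,\rceil+1\bigr)^{d(k-1)}\geq 3.
\]
From $q^{k-1}+k-1\leq(q+1)^{k-1}$ and $q+1\leq(2\lceil\Theta_F\sqrt d\,\rceil+1)^d$ we get $b\leq m_F^{1/k}\kappa$. Since $k^k/k!\geq k\geq 2$, it follows that
\[
c_d\geq b\cdot 3k^{3/2}>4kb=c.
\]
The bounds become weaker as $c$ grows, so they also hold with $c_d$ in place of $c$.

\section{Proofs}

\subsection*{Proof of Theorem \ref{rootThm}}

Dividing $f$ by $m_F$, we may assume $m_F=1$. We may also assume that $F(\xi)<\infty$ and $x\notin\xi$. Put $w=F(\xi)^{1/k}+k-1$.

A set of diameter at most $\rho_F$ contains at most $w$ points of $\xi$. Indeed, if it contains $\ell\geq k$ points, then (K1) and (K3) give
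\[
F(\xi)\geq\ell(\ell-1)\cdots(\ell-k+1)\geq(\ell-k+1)^k.
\]
The ball $B(x,\Theta_F\rho_F)$ lies in a cube of side length $2\Theta_F\rho_F$, which is a union of $q$ cubes of diameter at most $\rho_F$. Hence this ball contains at most $qw$ points of $\xi$. By (K2), at most $k(qw)^{k-1}$ tuples containing $x$ contribute to $F(\xi\cup\{x\})$, and by (K3) each contributes at most $M_F$. As $F(\xi)\leq w^k$, we obtain
\[
F(\xi\cup\{x\})\leq w^k+kM_Fq^{k-1}w^{k-1}\leq(w+M_Fq^{k-1})^k=(F(\xi)^{1/k}+b)^k.\eqno\square
\]

\subsection*{Proof of Theorem \ref{tailThm}}

Applying \eqref{root} $k$ times gives $X(\eta\cup\xb)\leq X+k$ for every $\xb\in(\R^d)^k$. Let $t>0$. We use \eqref{mecke} with $\varphi=\ind\{X\geq t\}$ and with $\varphi=\ind\{X\leq t\}$. Since $X^k=b^{-k}F$ and $\nu^k=b^{-k}\int f\,d\mu^k$, this yields
\begin{align}
t^k\,\P(X\geq t)&\leq\E[X^k\ind\{X\geq t\}]\leq\nu^k\,\P(X\geq t-k),\label{recUp}\\
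t^k\,\P(X\leq t)&\geq\E[X^k\ind\{X\leq t\}]\geq\nu^k\,\P(X\leq t-k).\label{recLow}
\end{align}
So far $\nu$ may be infinite. But $X$ is almost surely finite, so $\P(X\leq t-k)>0$ for some $t$, and \eqref{recLow} shows that $\nu<\infty$.

For $t\geq\nu$, apply \eqref{recUp} successively at those of the points $t,t-k,t-2k,\ldots$ that exceed $\nu$, and bound the last probability by $1$. This gives
\[
-\log\P(X\geq t)\geq\sum_{j\geq 0:\ t-jk>\nu}k\log\frac{t-jk}{\nu}\geq\int_\nu^t\log\frac s\nu\,ds=h(t).
\]
For $0<t\leq\nu$, apply \eqref{recLow} in the same way at those of the points $t,t+k,t+2k,\ldots$ that are below $\nu$. This gives
\[
-\log\P(X\leq t-k)\geq\sum_{j\geq 0:\ t+jk<\nu}k\log\frac{\nu}{t+jk}\geq\int_t^\nu\log\frac\nu s\,ds=h(t).
\]
In both displays the integrand is monotone, and the sum is at least an upper Riemann sum for the integral. Finally, the inequality $\log y\geq 1-1/y$ with $y=\sqrt{t/\nu}$ shows that
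\[
h(t)\geq 2t\bigl(1-\sqrt{\nu/t}\,\bigr)-t+\nu=(\sqrt t-\sqrt\nu)^2.
\]
This proves \eqref{up} and \eqref{low}. By \eqref{up}, all moments of $X$, and hence of $F$, are finite.\qed

\subsection*{Proof of Corollary \ref{prodCor}}

Put $s=u^{1/k}/b$, $t=v^{1/k}/b$ and $\Delta=\sqrt t-\sqrt s$. The claim is that
\[
p:=\P(X\leq s)\,\P(X\geq t)\leq e^{-\Delta^2/(4k)}.
\]
The two events are disjoint, so $p\leq 1/4<e^{-1}$, which settles the case $\Delta^2\leq 4k$. Suppose that $\Delta^2>4k$, and let $\alpha$ and $\beta$ be the positive parts of $\sqrt t-\sqrt\nu$ and $\sqrt\nu-\sqrt{s+k}$. Then
\[
\alpha+\beta\geq\sqrt t-\sqrt{s+k}\geq\Delta-\sqrt k\geq\Delta/2.
\]
By \eqref{up} and \eqref{low} we have $p\leq e^{-\alpha^2-\beta^2}\leq e^{-\Delta^2/8}$. This suffices because $k\geq 2$.\qed

\subsection*{Proof of Theorem \ref{varThm}}

Let $L(\lambda)=\E e^{-\lambda F}$ for $\lambda\geq 0$. Since $\mu$ has no atoms, $\mu^k$-almost every $\xb$ has distinct coordinates, and almost surely none of them belongs to $\eta$. For such $\xb$, sort the tuples in $(\eta\cup\xb)^k_{\neq}$ by the number $j$ of entries taken from $\eta$. This gives $F(\eta\cup\xb)=F+D_\xb$ almost surely, where
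\[
D_\xb=k!f(\xb)+\sum_{j=1}^{k-1}\ \sum_{\yb\in\eta^j_{\neq}}\binom kj\sum_{\zb\in\{x_1,\ldots,x_k\}^{k-j}_{\neq}}f(\yb,\zb).
\]
Thus $D_\xb$ is a constant plus a sum of U-statistics with non-negative kernels. If $G$ is one of them, of order $j$ and with kernel $g$, then \eqref{mecke} and $F(\eta\cup\yb)\geq F$ give
\[
\E[Ge^{-\lambda F}]=\int g(\yb)\,\E e^{-\lambda F(\eta\cup\yb)}\,d\mu^j(\yb)\leq L(\lambda)\,\E G.
\]
Summing these inequalities, we find
\begin{equation}\label{corr}
\E[D_\xb e^{-\lambda F}]\leq L(\lambda)\,\E D_\xb.
\end{equation}
Next, \eqref{mecke} with $\varphi=F$ reads $\E F^2=\int f(\xb)(\E F+\E D_\xb)\,d\mu^k(\xb)$, that is,
\begin{equation}\label{var}
\V F=\int f(\xb)\,\E D_\xb\,d\mu^k(\xb).
\end{equation}
In particular $\V F\geq k!\int f^2\,d\mu^k>0$. Now apply \eqref{mecke} with $\varphi=e^{-\lambda F}$, and then use $e^{-y}\geq 1-y$, \eqref{corr} and \eqref{var}:
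\begin{align*}
-L'(\lambda)=\E[Fe^{-\lambda F}]&=\int f(\xb)\,\E[e^{-\lambda F}e^{-\lambda D_\xb}]\,d\mu^k(\xb)\\
&\geq L(\lambda)\int f(\xb)(1-\lambda\E D_\xb)\,d\mu^k(\xb)=L(\lambda)(\E F-\lambda\V F).
\end{align*}
Dividing by $L(\lambda)$ and integrating gives $\log L(\lambda)\leq-\lambda\E F+\lambda^2\V F/2$. By Markov's inequality,
\[
\P(F\leq\E F-r)\leq e^{\lambda(\E F-r)}L(\lambda)\leq e^{-\lambda r+\lambda^2\V F/2},
\]
and we choose $\lambda=r/\V F$.\qed

\subsection*{Proof of Corollary \ref{allCor}}

By Theorem \ref{rootThm} we may apply Theorem \ref{tailThm}, so all moments are finite. The first inequality is \eqref{up} with $t=(\E F+r)^{1/k}/b$, and the second is Theorem \ref{varThm}.

For $0\leq u<v$, concavity gives $v^{1/(2k)}-u^{1/(2k)}\geq(v-u)/(2kv^{1-1/(2k)})$. Hence, by Corollary \ref{prodCor} and since $c=4kb$,
\[
\P(F\leq u)\,\P(F\geq v)\leq\exp\left(-\frac{(v-u)^2}{4k^2c\,v^{2-1/k}}\right).
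\]
The last two inequalities are trivial for $r=0$, and the fourth is also trivial for $r>\mm$ because $F\geq 0$. In the remaining cases take $(u,v)=(\mm,\mm+r)$ and $(u,v)=(\mm-r,\mm)$, respectively, and use $\P(F\leq\mm)\geq 1/2$ and $\P(F\geq\mm)\geq 1/2$.\qed

\end{document}
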